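\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PG}{\mathrm{PG}}

\title{Extremal graphs under smooth conditions need not be bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, Keevash, Sudakov and Verstra\"ete proved that if $\F$ is a smooth family of bipartite graphs and $k$ is a large odd integer, then extremal $\F\cup\{C_k\}$-free graphs are close to bipartite. They asked whether these graphs are exactly bipartite once their order is large.

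We show that the answer is no. We construct a finite smooth family $\D$, which encodes Desargues' theorem, such that for every odd $k\ge 59$ there are infinitely many orders at which no extremal $\D\cup\{C_k\}$-free graph is bipartite. The same failure occurs for the classical pair $\{C_4,C_5\}$.

We also prove two positive results. For every finite smooth family of $2$-connected graphs, we determine asymptotically the minimum degree that forces an $\F\cup\{C_k\}$-free graph to be $c$-colourable, for large odd $k$. The case $c=2$ corrects a theorem of Jiang, Longbrake and Ma. Finally, for every family of connected bipartite graphs with Tur\'an number $\Theta(n^\alpha)$, $\alpha>1$, forbidding all odd cycles of length up to $C\log^2 n$ makes every extremal graph bipartite, for every $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\F$ be a family of graphs. A graph is \emph{$\F$-free} if it has no subgraph in $\F$. We write $\ex(n,\F)$ for the largest size of an $\F$-free graph of order $n$, and call the graphs attaining it \emph{extremal}. The same maximum over bipartite graphs of order $n$ is $z(n,\F)$, and over bipartite graphs with parts of sizes $m$ and $n$ it is $z(m,n,\F)$. For odd $k$, put $\C_k=\{C_3,C_5,\dots,C_k\}$. The study of odd cycles in bipartite Tur\'an problems goes back to the following conjecture.

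\begin{conjecture}[Erd\H{o}s--Simonovits \cite{ES}]\label{conj:ES}
For each finite family $\F$ there is an odd $k$ with $\ex(n,\F\cup\C_k)=(1+o(1))z(n,\F)$.
\end{conjecture}

Erd\H{o}s and Simonovits proved that $\ex(n,\{C_4,C_5\})=(1+o(1))z(n,C_4)$. Keevash, Sudakov and Verstra\"ete \cite{KSV} extended this to the families $\{C_4,C_6,\dots,C_{2\ell}\}$ with $\ell\in\{2,3,5\}$. They also obtained exact results at special orders. For instance, if $k\ge5$ is odd, $q$ is a large prime power and $n=2(q^2+q+1)$, then every extremal $\{C_4,C_k\}$-free graph of order $n$ is the incidence graph of a projective plane. Allen, Keevash, Sudakov and Verstra\"ete \cite{AKSV} then treated the following general class, which contains $K_{2,t}$ and $K_{3,3}$.

\begin{definition}
Let $1\le\beta<\alpha<2$ and $\rho>0$. A family $\F$ of bipartite graphs is \emph{$(\alpha,\beta)$-smooth with relative density $\rho$} if $z(m,n,\F)=\rho mn^{\alpha-1}+O(n^\beta)$ for all $m\le n$.
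\end{definition}

\begin{theorem}[Allen--Keevash--Sudakov--Verstra\"ete \cite{AKSV}]\label{thm:AKSV}
Let $\F$ be as above and let $k$ be a sufficiently large odd integer.
\begin{enumerate}
\item[(1)] Extremal $\F\cup\{C_k\}$-free graphs of order $n$ become bipartite after $o(n^\alpha)$ edges are deleted. For $K_{2,t}$ and $K_{3,3}$ this holds for every odd $k\ge5$.
\item[(2)] For large $n$, each $\F\cup\{C_k\}$-free graph of order $n$ and minimum degree at least $\rho(\frac{2n}5+o(n))^{\alpha-1}$ is bipartite.
\end{enumerate}
\end{theorem}

They asked whether the extremal graphs in (1) are exactly bipartite for all large $n$, and offered (2) as evidence that they are. Jiang, Longbrake and Ma \cite{JLM} took up the same question and also pointed towards a positive answer. Our main result is that the answer is negative, however long the forbidden cycle is.

\begin{theorem}\label{thm:main}
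There is a finite $(3/2,4/3)$-smooth family $\D$ of $2$-connected bipartite graphs with the following properties.
\begin{enumerate}
\item[(1)] For every odd $k\ge59$ there are infinitely many $n$ with
\[\ex(n,\D\cup\{C_k\})>z(n,\D).\]
These $n$ can be chosen so that the difference is at least $(\frac12-\frac1{2\sqrt2}-o(1))k^{3/2}$, where $o(1)$ refers to $k\to\infty$.
\item[(2)] For every odd $k\ge5$ there are infinitely many $n$ for which some extremal $\D\cup\{C_k\}$-free graph of order $n$ is not bipartite.
\end{enumerate}
\end{theorem}

The proof shows that $z(n,\D)$ almost stops growing just after the order of a projective plane. There each new vertex is worth only a bounded number of edges, although the average degree has order $\sqrt n$. A small non-bipartite block then makes better use of the spare vertices. Exact bipartiteness also fails in the original case of Erd\H{o}s and Simonovits, one vertex after the orders covered by \cite{KSV}.

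\begin{theorem}\label{thm:C5}
Let $q$ be a sufficiently large prime power and $n=2(q^2+q+1)+1$. Then
\[\ex(n,\{C_4,C_5\})>z(n,C_4)=(q+1)(q^2+q+1)+1.\]
\end{theorem}

We turn to the minimum degree condition. It is stated in \cite[Theorem 1.6]{JLM} that the bound in Theorem~\ref{thm:AKSV}(2) can be lowered to $\delta n^{\alpha-1}$ for any $\delta>0$, provided $k\ge k_0(\delta)$. This is not correct as stated. Take three disjoint incidence graphs of $\PG(2,q)$, choose one vertex in each, and join the three by a triangle. The result is $C_4$-free, has minimum degree $(1+o(1))\sqrt{n/6}$, and has this triangle as its only odd cycle. It also contradicts the case $\ell=2$ of \cite[Theorem 1.8]{JLM}. (In the proofs there, the path $Q$ may pass through the vertex $u$.) The example is the sparse form of a construction of H\"aggkvist \cite{Hag}, and it turns out to give the true threshold.

\begin{theorem}\label{thm:degree}
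Let $\F$ be a finite $(\alpha,\beta)$-smooth family with relative density $\rho$. Let $c\ge2$, and let $h$ be the least order of an $\F$-free graph that is not $c$-colourable. There is $k_0$ such that for all odd $k\ge k_0$, all $\eps>0$ and all large $n$, every $\F\cup\{C_k\}$-free graph of order $n$ with minimum degree at least
\[(\rho+\eps)\Big(\frac n{2h}\Big)^{\alpha-1}\]
is $c$-colourable. If all members of $\F$ are $2$-connected, then $\rho+\eps$ cannot be replaced by $\rho-\eps$.
\end{theorem}

For $c=2$ we have $h=3$, so the constant $2/5$ in Theorem~\ref{thm:AKSV}(2) improves to $1/6$, and this is sharp. When no bipartite graph is forbidden, the corresponding thresholds $n/6$ and $n/(2c+2)$ are due to Yuan and Peng \cite{YP} and to Yan, Peng and Yuan \cite{YPY}.

Our last result shows that extremal graphs do become bipartite, at every order, when enough odd cycles are forbidden together. It needs no smoothness. It therefore applies to $C_6$, $C_{10}$ and $K_{s,t}$ with $t>(s-1)!$, whose Tur\'an numbers have known order of magnitude (see \cite{FS}).

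\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item[(1)] Let $\F$ be a family of connected bipartite graphs with $\ex(n,\F)=\Theta(n^\alpha)$, where $\alpha>1$. There is $C$ such that for all $n\ge2$ and all odd $k\ge C\log^2n$, every extremal $\F\cup\C_k$-free graph of order $n$ is bipartite.
\item[(2)] There is an absolute constant $C$ with the following property. If $n$ is large, $A\ge2$ and $z(n,C_4)\ge(n/2)^{3/2}-An$, then for all odd $k\ge C\log^2A$, every extremal $\{C_4\}\cup\C_k$-free graph of order $n$ is bipartite.
\end{enumerate}
\end{theorem}

Section~\ref{sec:lemmas} collects general lemmas. In Section~\ref{sec:desargues} we define $\D$ and prove the key lemma about it. Theorems~\ref{thm:main} and~\ref{thm:C5} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:degree} in Section~\ref{sec:degree}, and Theorem~\ref{thm:exact} in Section~\ref{sec:exact}. Section~\ref{sec:remarks} lists what remains open. Throughout, $N=q^2+q+1$ and $d(v)$ is the degree of $v$.

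\section{Some general lemmas}\label{sec:lemmas}

We use Reiman's bounds \cite{Reiman} (for the second see also \cite{KSV}). A $C_4$-free bipartite graph with parts of sizes $m$ and $n$ has at most $m\sqrt n+n$ edges, and for $n\ge2$,
\begin{equation}\label{eq:reiman}
z(n,C_4)\le\frac n4\big(1+\sqrt{2n-3}\big)\le(n/2)^{3/2}+n.
\end{equation}

Let $G$ be a $C_4$-free bipartite graph with parts $X,Y$, and let $q$ be given. Put $s(v)=q+1-d(v)$. Let $u(v)$ be the number of other vertices in the part of $v$ that have no common neighbour with $v$. Write
\[|X|=N+x,\qquad |Y|=N+y,\qquad e(G)=N(q+1)+g.\]
For $p\in X$ we have $u(p)=|X|-1-\sum_{l\in N(p)}(d(l)-1)$, that is,
\begin{equation}\label{eq:local}
u(p)=x+q\,s(p)+\sum_{l\in N(p)}s(l).
\end{equation}
Counting ordered pairs in $X$ gives $|X|(|X|-1)=\sum_Xu+\sum_Yd(d-1)$. Since $d(d-1)=2qd-q(q+1)+s(s-1)$, this becomes
\begin{equation}\label{eq:global}
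\sum_{p\in X}u(p)+\sum_{l\in Y}s(l)(s(l)-1)+2qg=(2x+y)(N-1)+x(x+1).
\end{equation}
Both identities also hold with the parts exchanged.

\begin{lemma}\label{lem:counts}
Fix $b\ge0$ and let $q$ be large. Suppose that $x+y=b$ and $g\ge0$. Then $x,y\ge-2b$. Moreover, with constants depending only on $b$,
\[\sum_vu(v)=O(q^2),\qquad\sum_vs(v)^2=O(q^2),\]
the maximum degree is $O(q)$, and each part has $\Omega(q^2)$ vertices of degree at most $q+1$.
\end{lemma}

\begin{proof}
Reiman's bound gives $|X|\ge N/2$. If $x=-c<0$, then $c\le N/2$, so the right side of \eqref{eq:global} is at most $(b-c/2)(N-1)$. All terms on the left are nonnegative, so $c\le2b$. The same applies to $y$.

Thus the right side of \eqref{eq:global} is $O(q^2)$. Hence $g=O(q)$ and $\sum_Ys=y(q+1)-g=O(q)$. The two estimates and the bound on the maximum degree follow. If $\sigma$ vertices of $Y$ have $s\ge0$, then by Cauchy--Schwarz
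\[|Y|-\sigma\le\sum_{l:\,s(l)<0}|s(l)|\le\sum_{l:\,s(l)\ge0}s(l)+O(q)=O(q\sqrt\sigma+q).\]
So $\sigma=\Omega(q^2)$, and likewise for $X$.
\end{proof}

The next lemma is a form of the expansion property in \cite{AKSV,JLM}.

\begin{lemma}\label{lem:expand}
Let $\F$ be $(\alpha,\beta)$-smooth and $\delta>0$. There are $\mu>0$ and $D_0\in\mathbb N$ such that, for large $n$, every connected $\F$-free graph with at most $n$ vertices and minimum degree at least $\delta n^{\alpha-1}$ has at least $\mu n$ vertices and diameter at most $D_0$.
\end{lemma}

\begin{proof}
Take a spanning bipartite subgraph of minimum degree at least $\frac\delta2n^{\alpha-1}$, and let $B_i$ be its ball of radius $i$ around some vertex. Summing degrees over $B_i$ gives
\[\tfrac\delta2n^{\alpha-1}|B_i|\le2\big(\rho|B_i||B_{i+1}|^{\alpha-1}+C|B_{i+1}|^\beta\big)\]
for a constant $C>0$. So either $|B_{i+1}|\ge\mu n$, where $\mu=(\delta/8\rho)^{1/(\alpha-1)}$, or $|B_{i+1}|\ge(\delta/8C)n^{\alpha-\beta}|B_i|$. The latter cannot hold for all $i<r:=\lfloor1/(\alpha-\beta)\rfloor+1$. Hence each ball of radius $r$ has at least $\mu n$ vertices. Packing such balls along a shortest path shows that the diameter is at most $(2r+1)/\mu$.
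\end{proof}

The following lemma plays the role of the robust reachability lemma of \cite{JLM}.

\begin{lemma}\label{lem:paths}
Let $K$ be a graph whose minimum degree is large in terms of $D$ and $k$. Suppose that $K-Z$ is connected and has diameter at most $D$ whenever $|Z|\le(D+1)k$. Let $v,v'$ be distinct vertices and let $Z_0$ be a set of at most $k$ other vertices. Then, for one of the two parities, $K-Z_0$ contains a $v,v'$-path of every length in $[2D,k]$ with that parity.
\end{lemma}

\begin{proof}
Put $K'=K-Z_0-v'$. Each $w\in V(K')$ has a length $p(w)\le D$ such that no set of at most $k$ vertices other than $w,v'$ meets all $w,v'$-paths of length $p(w)$ in $K-Z_0$. Otherwise we could delete $Z_0$ and one such set for each length, leaving no $w,v'$-path of length at most $D$.

Let $W$ be a set of at least $|V(K')|/D$ vertices with the same value $p(w)=p$. For a random subset of $W$, the expected number of edges of $K'$ leaving it is at least $\frac14\sum_{w\in W}d_{K'}(w)$. So $K'$ has a bipartite subgraph $J$ of minimum degree greater than $k$ with one part inside $W$. Take a path $P$ in $K'$, of length $\ell\le D$, from $v$ to that part. For any even $j\ge0$ with $\ell+j+p\le k$, extend $P$ greedily by $j$ edges of $J$. The new path ends in $W$, so it extends to $v'$ by $p$ further edges.
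\end{proof}

For Theorem~\ref{thm:exact} we cover an extremal graph by balls.

\begin{lemma}\label{lem:cover}
Let $\F$ be as in Theorem~\ref{thm:exact}(1). There are $\mu\in(0,\frac12]$ and $t_0$, depending only on $\F$, such that the following holds. Let $G$ be an extremal $\F\cup\C_k$-free graph and let $T\subseteq V(G)$ with $|T|\ge t_0$. Then either half of the vertices of $T$ have a neighbour outside $T$, or some ball of radius $\lceil\log_2|T|\rceil+1$ contains at least $\mu|T|$ vertices of $T$. For $\F=\{C_4\}$, radius $2$ suffices.
\end{lemma}

\begin{proof}
Let $T'$ be the set of vertices of $T$ with no neighbour outside $T$, and suppose $|T'|\ge|T|/2$. We may delete all edges meeting $T'$ and place any $\F$-free bipartite graph on $T'$. This creates no forbidden graph, as all of them are connected. So by extremality at least $z(|T'|,\F)\ge\frac12\ex(|T'|,\F)\ge c|T|^\alpha$ edges meet $T'$, for a constant $c>0$. These edges lie in $T$. Hence $G[T]$ has a subgraph $J$ of minimum degree at least $c|T|^{\alpha-1}$.

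Let $B_i$ be the balls in $J$ around some vertex. Some $i\le\log_2|T|$ satisfies $|B_{i+1}|\le2|B_i|$. Then $B_{i+1}$ spans at least $\frac c4|T|^{\alpha-1}|B_{i+1}|$ edges. It also spans $O(|B_{i+1}|^\alpha)$ edges, so $|B_{i+1}|\ge\mu|T|$. In a $C_4$-free graph of minimum degree $d$ we already have $|B_2|\ge d(d-1)$.
\end{proof}

\section{A closure lemma from Desargues' theorem}\label{sec:desargues}

We call the vertices in one part of a bipartite graph \emph{points} and those in the other \emph{lines}, and we use geometric language for adjacency. Let $\Gamma$ be the bipartite graph with ten points $o,a_i,b_i,c_{ij}$ and ten lines $M,L_i,A_{ij},B_{ij}$, where $i,j\in\{1,2,3\}$ and $i<j$, and with the incidences
\[a_i,b_i\in L_i,\qquad a_i,a_j,c_{ij}\in A_{ij},\qquad b_i,b_j,c_{ij}\in B_{ij},\qquad c_{ij}\in M,\qquad o\in L_1,L_3.\]
This is the Desargues graph with the edge $oL_2$ removed. The Desargues graph is $3$-connected, so $\Gamma$ is $2$-connected. We call $o$ and $L_2$ the \emph{ends} of $\Gamma$.

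\begin{definition}
A \emph{link} between two vertices is either an edge joining them or a copy of $\Gamma$ having them as its ends. Let $\D$ be the family of bipartite graphs that are the union of four links, which may overlap, joining $v_1v_2$, $v_2v_3$, $v_3v_4$ and $v_4v_1$ for four distinct vertices $v_1,\dots,v_4$. The \emph{closure} $G^+$ of a bipartite graph $G$ is obtained by joining all pairs of vertices that have a link in $G$.
\end{definition}

The graph $G^+$ has the same bipartition as $G$, and $G$ is $\D$-free exactly when $G^+$ is $C_4$-free. The family $\D$ contains $C_4$, and its members have at most $76$ vertices. They are $2$-connected: after one vertex is deleted each link is still connected, and at least three of the $v_i$ remain to hold the links together.

\begin{lemma}\label{lem:smooth}
The incidence graph and the polarity graph of $\PG(2,q)$ are $\D$-free. The family $\D$ is $(3/2,4/3)$-smooth with relative density $1$.
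\end{lemma}

\begin{proof}
Consider a copy of $\Gamma$ in the incidence graph. By duality we may assume that its points are points of the plane. Its twenty vertices are distinct, so $a_1a_2a_3$ and $b_1b_2b_3$ are proper triangles. Their corresponding sides meet on $M$. By the converse of Desargues' theorem, $L_1,L_2,L_3$ are concurrent, and so $o\in L_2$. Thus the incidence graph equals its closure and is $\D$-free. Any bipartite subgraph of the polarity graph embeds in the incidence graph, by sending one part to the polar lines. So the polarity graph is $\D$-free as well.

For $m\le n$ we have $z(m,n,\D)\le z(m,n,C_4)\le m\sqrt n+n$. Conversely, by \cite{BHP} there is a prime $q$ with $\sqrt n\le q\le\sqrt n+O(n^{1/3})$. Choose $m$ points and $n$ lines of $\PG(2,q)$ at random. They span on average $mn(q+1)/N\ge m\sqrt n-O(n^{4/3})$ incidences.
\end{proof}

The next lemma is the heart of the proof. It carries out the classical ruler construction of a line through the inaccessible intersection of two lines, inside a graph that is only numerically close to a plane. The line $m$ is allowed to have as few as two points.

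\begin{lemma}\label{lem:ruler}
For each $b\ge0$ there is $\eps\in(0,\frac12)$ such that the following holds for large $q$. Let $G$ be a $C_4$-free bipartite graph with $2N+b$ vertices and at least $N(q+1)$ edges. Let $L$ and $m$ be distinct lines. Suppose that $u(L)\le\eps q$ and that $m$ contains distinct points $a_2,b_2$ with $u(a_2),u(b_2)\le\eps q^2$. Then some point of $L$ is adjacent to $m$ in $G^+$.
\end{lemma}

\begin{proof}
We may assume that $m$ misses $L$. Implicit constants depend only on $b$. By Lemma~\ref{lem:counts}, the maximum degree $\Delta$ is $O(q)$. There are $O(q^2)$ pairs of non-collinear points and $O(q^2)$ pairs of disjoint lines, and all but $O(1)$ lines have at least $q/2$ points. So there are at least $q^5/10$ ordered triples $(c_{12},c_{23},c_{13})$ of distinct points on a common line $M$.

Given such a triple, we try to construct, in this order,
\begin{gather*}
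A_{12}=c_{12}a_2,\quad B_{12}=c_{12}b_2,\quad A_{23}=c_{23}a_2,\quad B_{23}=c_{23}b_2,\\
a_1=A_{12}\cap L,\quad b_1=B_{12}\cap L,\quad A_{13}=a_1c_{13},\quad B_{13}=b_1c_{13},\\
a_3=A_{13}\cap A_{23},\quad b_3=B_{13}\cap B_{23},\quad L_3=a_3b_3,\quad o=L_3\cap L.
\end{gather*}
Here $pp'$ is the line through $p$ and $p'$. First discard the $O(q\Delta^3)$ triples in which some $c_{ij}$ lies on $L$ or $m$, or in which $M$ contains $a_2$ or $b_2$.

\medskip\noindent\emph{The objects are distinct, as far as they exist.}
Each of the lines $M,A_{ij},B_{ij}$ contains some $c_{ij}$, so it differs from $L$ and $m$. If $a_1\in M$, then $M=A_{12}$ contains $a_2$, which was excluded. So $a_1\notin M$, and similarly $b_1\notin M$. Therefore $A_{ij}$ and $B_{ij}$ meet $M$ only in $c_{ij}$, and lines with different index pairs are different. We have $A_{12}\ne B_{12}$ and $A_{23}\ne B_{23}$, since none of these is $m$. It follows that $a_1\ne b_1$, and then $A_{13}\ne B_{13}$.

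Next, $a_3\notin M$, since otherwise $c_{13}=a_3=c_{23}$. If $a_3\in L$, then $a_3=a_1$ and $A_{23}=A_{12}$. If $a_3\in m$, then $a_3=a_2$ and $A_{13}=A_{12}$. So $a_3$ lies on none of $M,L,m$, and the same holds for $b_3$. Also $a_3\ne b_3$, because $A_{13}\cap B_{13}=c_{13}$.

In particular $L_3\ne M,L,m$. If $L_3=A_{i3}$, then $b_3=c_{i3}$, and if $L_3=A_{12}$, then $a_3=a_1$. Both are impossible, and similarly $L_3\ne B_{ij}$. Finally, $o$ lies on $L$, and it differs from $a_1$ and $b_1$ because $L_3\ne A_{13},B_{13}$.

\medskip\noindent\emph{The objects usually exist.}
We count triples according to the first step that fails. By symmetry we treat only one of each pair of steps for the $a$'s and $b$'s.
\begin{enumerate}
\item[(a)] The point $c_{12}$ or $c_{23}$ is not collinear with $a_2$. This accounts for at most $2\eps q^2\Delta^3$ triples.
\item[(b)] The line $A_{12}$ misses $L$. There are at most $\eps q$ such lines, giving at most $\eps q\Delta^4$ triples.
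\item[(c)] The points $a_1,c_{13}$ are not collinear. There are $O(q^2)$ choices for this pair. It determines $A_{12}$, and then there are at most $\Delta$ choices for each of $c_{12}\in A_{12}$ and $c_{23}\in M$. This gives $O(q^4)$ triples.
\item[(d)] The lines $A_{13},A_{23}$ are disjoint. There are $O(q^2)$ choices for this pair. It determines $a_1$ and $A_{12}$. The choices of $c_{13}\in A_{13}$ and $c_{23}\in A_{23}$ then determine $M$ and $c_{12}$. This gives $O(q^4)$ triples.
\item[(e)] The points $a_3,b_3$ are not collinear, or $L_3$ misses $L$. There are $O(q^2)+\eps q\Delta^2$ such pairs $(a_3,b_3)$. The pair determines $A_{23},B_{23}$ and $c_{23}$. There are at most $\Delta^2$ choices for $M$ and $c_{12}$, and these determine $a_1$, $A_{13}$ and $c_{13}$. This gives $O(\eps q^5+q^4)$ triples.
\end{enumerate}
In total $O(\eps q^5+q^4)$ triples fail. So if $\eps$ is small and $q$ is large, some triple succeeds. With $L_1=L$ and $L_2=m$, it gives a copy of $\Gamma$ with ends $o$ and $m$.
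\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:C5}}\label{sec:main}

The following bound shows that a $\D$-free bipartite graph gains very little from $b$ vertices beyond the order of a plane. We show that the closure has room for at most $N$ points and $N$ lines that are properly attached to it, so $b$ vertices are left almost isolated.

\begin{proposition}\label{prop:plateau}
For each fixed $b\ge1$ and all sufficiently large integers $q$,
\[z(2N+b,\D)\le N(q+1)+b+z(b,C_4).\]
\end{proposition}

\begin{proof}
Let $G$ be a $\D$-free bipartite graph with parts $X,Y$, with $2N+b$ vertices and at least $N(q+1)$ edges. Both $G$ and $G^+$ are $C_4$-free, so Lemma~\ref{lem:counts} applies to both. Fix $\eps$ as in Lemma~\ref{lem:ruler}. From now on implicit constants may depend on $b$ and $\eps$. The function $u$ and the word ``neighbour'' refer to $G$.

Call a vertex $v$ \emph{good} if $u(v)\le\eps q^2$, and \emph{bad} otherwise. Call it \emph{typical} if $u(v)\le\eps q$ and all its neighbours are good. By Lemma~\ref{lem:counts}, there are $O(1)$ bad vertices and $O(q)$ vertices that are not typical. Let $R$ be the set of vertices with at most one good neighbour. A good vertex has $\Omega(q^2)$ vertices at distance two, hence degree $\Omega(q)$, so it is not in $R$. Therefore $|R|=O(1)$, and only $O(1)$ edges of $G$ meet $R$. Let $H=G^+-R$.

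\medskip\noindent\textbf{Claim.} \emph{$H$ has maximum degree at most $q+1$, and at most $N$ vertices in each part.}

\medskip
By symmetry it is enough to bound the degree of a point $p$ of $H$ and the number of lines of $H$. There are $\Omega(q^2)$ lines of degree at most $q+1$ in $G$, while $p$ has degree $O(q)$ in $G^+$. So we can choose a typical line $L$ with $d_G(L)\le q+1$ that is not adjacent to $p$ in $G^+$. Every line $m\ne L$ of $H$ has two good points. By Lemma~\ref{lem:ruler}, it is adjacent in $G^+$ to some $o(m)\in N_G(L)$.

If two lines $m,m'\in N_H(p)$ had $o(m)=o(m')$, then together with this point and $p$ they would form a $C_4$ in $G^+$. Hence $d_H(p)\le d_G(L)\le q+1$. The line $L$ and all its neighbours are good, so they lie in $H$. Thus the number of lines of $H$ is at most
\[1+\sum_{o\in N_G(L)}(d_H(o)-1)\le1+(q+1)q=N.\]
This proves the claim.

\medskip
We now have
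\[N(q+1)-O(1)\le e(G-R)\le(q+1)\min\{|X\setminus R|,|Y\setminus R|\}.\]
It follows that $|X\setminus R|=|Y\setminus R|=N$ and $|R|=b$, and that all degrees in $G-R$ are $q+1-O(1)$. So each vertex $v$ of $G-R$ has $q^2-O(q)$ vertices at distance two. Then $u(v)=O(q)$, and $v$ is good. By the definition of $R$, each of its $b$ vertices therefore has at most one neighbour outside $R$. Hence $e(G)\le N(q+1)+b+z(b,C_4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Smoothness was shown in Lemma~\ref{lem:smooth}. Let $P$ be a $\D$-free graph with $b+1$ vertices and no $C_k$, and let $q$ be a large prime power. Identify one vertex of $P$ with one vertex of the incidence graph of $\PG(2,q)$. Cycles and members of $\D$ are $2$-connected, so the resulting graph is $\D\cup\{C_k\}$-free. It has $n=2N+b$ vertices and $N(q+1)+e(P)$ edges. By Proposition~\ref{prop:plateau},
\begin{equation}\label{eq:gap}
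\ex(n,\D\cup\{C_k\})-z(n,\D)\ge e(P)-b-z(b,C_4).
\end{equation}

For (1), let $P$ be the polarity graph of $\PG(2,r)$, where $r^2+r+1<k$. Then $b=r^2+r$ and $e(P)=\frac12r(r+1)^2$ (see \cite{FS}). For $k\ge59$ we may take $r=7$. Then $b=56$ and $e(P)=224$, while $z(56,C_4)\le160$ by \eqref{eq:reiman}. So the right side of \eqref{eq:gap} is at least $8$. For large $k$ take a prime $r=(1-o(1))\sqrt k$. The right side of \eqref{eq:gap} is then at least $(\frac12-\frac1{2\sqrt2}-o(1))k^{3/2}$.

For (2), let $P$ be a triangle. Then $b=2$, and our non-bipartite graph has $N(q+1)+3\ge z(n,\D)$ edges. Either it is extremal, or no extremal graph is bipartite.
\end{proof}

When only $C_4$ is forbidden the closure is not available, but for $b=1$ we can argue with degrees alone.

\begin{proof}[Proof of Theorem~\ref{thm:C5}]
Start with the incidence graph of $\PG(2,q)$ and join a new vertex to both ends of one edge. The incidence graph is bipartite of girth six, so each cycle through the new vertex has length $3$ or at least $7$. Hence $\ex(n,\{C_4,C_5\})\ge N(q+1)+2$. Adding a pendant vertex instead gives $z(n,C_4)\ge N(q+1)+1$.

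It remains to rule out a $C_4$-free bipartite graph with $2N+1$ vertices and $g=2$, in the notation of Section~\ref{sec:lemmas}. Let $X$ be the smaller part. Lemma~\ref{lem:counts} gives $-2\le x\le0$. For $x=-1$ and $x=-2$ the right side of \eqref{eq:global} is at most $0$, so $x=0$ and $y=1$. Then
\[\sum_Xs=-2,\qquad\sum_Ys=q-1,\qquad\sum_Ys(s-1)\le q^2.\]
Write $s^+=\max\{s,0\}$ and $s^-=\max\{-s,0\}$. Let $D_X,D_Y$ be the sums of $s^+$ over the two parts, and let $E_X,E_Y$ be the sums of $s^-$. Thus
\[D_X=E_X-2,\qquad D_Y=E_Y+q-1,\qquad E_Y\le q^2/2.\]
Since $u\ge0$, identity \eqref{eq:local} and its dual give
\begin{equation}\label{eq:excess}
\sum_{l\in N(p)}s^+(l)\ge q\,s^-(p)\quad(p\in X),\qquad\sum_{p\in N(l)}s^+(p)\ge(q-1)s^-(l)\quad(l\in Y).
\end{equation}

Suppose that $w\in Y$ has $s(w)>0$ and has $j$ neighbours with $s<0$. By \eqref{eq:excess}, for each of these the sum of $s^+$ over its neighbours other than $w$ is at least $q-1-s(w)=d(w)-2\ge j-2$. These $j$ sets of neighbours are disjoint. So $j(j-2)\le D_Y$, and $j\le\sqrt{D_Y}+2$. The same argument applies to $w\in X$. Summing \eqref{eq:excess} over the vertices with $s<0$, we get
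\[(q-1)E_X\le D_Y(\sqrt{D_Y}+2),\qquad(q-1)E_Y\le D_X(\sqrt{D_X}+2).\]

As $D_Y\le q^2/2+q$, the first inequality gives $E_X\le\frac34D_Y$. Then $D_X\le q^2/2$, and the second gives $E_Y\le\frac34E_X\le\frac9{16}(E_Y+q)$. Hence $D_Y\le3q$, and the first inequality now gives $E_X=O(\sqrt q)$. In particular $D_X<q-1$, so $E_Y=0$ by \eqref{eq:excess}. But then $D_Y=q-1<q$, so $E_X=0$ by \eqref{eq:excess}. This contradicts $E_X=D_X+2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:degree}}\label{sec:degree}

Each member of $\F$ contains a cycle, since $\alpha>1$. So $h$ exists, because there are graphs of large girth and large chromatic number. Apply Lemma~\ref{lem:expand} with $\delta=\frac\rho2(2h)^{1-\alpha}$ to obtain $\mu$ and $D_0$. Put $D=D_0+2$ and $k_0=4D+(D+1)/\mu+h+1$. Let $k\ge k_0$ be odd and put $t=(D+1)k$. Let $G$ be an $\F\cup\{C_k\}$-free graph of large order $n$ and minimum degree $d\ge2\delta n^{\alpha-1}$.

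We first split $G$ into highly connected pieces. Start with $S=\emptyset$. While some component of $G-S$ has a separating set of size at most $t$, add that set to $S$. Each step increases the number of components, and by Lemma~\ref{lem:expand} each component has at least $\mu n$ vertices. So the process stops with $|S|\le t/\mu$ and with at most $1/\mu$ components. Add each vertex of $S$ to a component in which it has at least $\mu(d-|S|)$ neighbours. We call the resulting induced subgraphs \emph{pieces}. After any $t$ vertices are removed, a component of $G-S$ is still connected, and has diameter at most $D_0$ by Lemma~\ref{lem:expand}. Hence Lemma~\ref{lem:paths} applies to every piece.

\medskip\noindent\textbf{Claim.} \emph{No odd cycle contains two vertices of the same piece.}

\medskip
Suppose first that a piece is not bipartite. It then has an odd cycle of length at most $2D+1$. Apply Lemma~\ref{lem:paths} to two vertices of this cycle, with $Z_0$ the set of its other vertices. The two arcs of the cycle have different parities and $k\ge4D$, so one of them extends to a $C_k$. Thus all pieces are bipartite.

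Now take a counterexample $C$ with as few edges between pieces as possible. Suppose that $C$ meets a piece in two or more segments. A shortest path in that piece between different segments is internally disjoint from $C$. With one arc of $C$ it forms an odd cycle that is a counterexample with fewer edges between pieces. So $C$ meets each piece in at most one segment. Replacing each segment by a shortest path in its piece preserves parity, and gives an odd cycle of length at most $(D+1)/\mu$. Some segment has two distinct ends, and Lemma~\ref{lem:paths} lengthens it to produce a $C_k$. This proves the claim.

\medskip
Suppose that $G$ is not $c$-colourable. Then neither is one of its blocks $B$, so $B$ is not bipartite and has at least $h$ vertices. Pieces are $2$-connected, so a piece with two vertices in $B$ lies inside $B$. By Menger's theorem every edge of $B$ lies on an odd cycle, so the claim rules this out. There are therefore at least $h$ pieces, and some component of $G-S$ has at most $n/h$ vertices. Let its parts have sizes $a\le a'$, so that $a\le n/2h$. By smoothness, $a'(d-|S|)\le\rho a(a')^{\alpha-1}+O((a')^\beta)$. Hence
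\[d\le\rho a^{\alpha-1}+O(n^{\beta-1})\le(\rho+o(1))(n/2h)^{\alpha-1}.\]
This proves the first assertion.

For sharpness, fix $\eta\in(0,1)$ and $\xi\in(0,1)$ with $\xi^{\alpha-1}<\eta/2$. Take an $\F$-free bipartite graph with both parts of large size $a$ and with $z(a,a,\F)$ edges. By smoothness, any $j$ vertices in one part meet at least $\rho ja^{\alpha-1}-O(a^\beta)$ edges. Repeatedly delete vertices of degree less than $(1-\eta)\rho a^{\alpha-1}$. If we reached $j=\lfloor\xi a\rfloor$ deletions, then counting the edges that meet the deleted vertices would give
\[\rho ja^{\alpha-1}-\rho j^\alpha-O(a^\beta)\le(1-\eta)\rho ja^{\alpha-1},\]
which is false. So we obtain an $\F$-free bipartite graph with at most $2a$ vertices and minimum degree at least $(1-\eta)\rho a^{\alpha-1}$.

Attach a separate copy of this graph at each vertex of an $h$-vertex $\F$-free graph that is not $c$-colourable. The members of $\F$ are $2$-connected and $k>h$, so the result is $\F\cup\{C_k\}$-free. It is not $c$-colourable, and if its order is $n$ then its minimum degree is at least $(1-\eta)\rho(n/2h)^{\alpha-1}$.\qed

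\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Let $G$ be an extremal graph. Given a collection of balls in $G$, let $T$ be the set of uncovered vertices. While $|T|\ge t_0$, Lemma~\ref{lem:cover} lets us reduce $|T|$ by a factor $1-\mu$, either by increasing all radii by one or by adding one ball. We call this a \emph{step}.

If two balls of radii $r$ and $r'$ intersect or are joined by an edge, then both lie in a ball of radius $r+r'+1$, centred on a shortest path between their centres. So by repeated merging, any $j$ balls of radius at most $r$ can be covered by disjoint balls of radius less than $j(r+1)$ with no edges between them. If $k\ge2j(r+1)$, then no edge of such a ball joins two vertices at equal distance from its centre.

For (1), start with no balls. After $O(\log n)$ steps fewer than $t_0$ vertices are uncovered, and we cover them by balls of radius zero. We now have $O(\log n)$ balls of radius $O(\log n)$. After merging them we see that $G$ is bipartite whenever $k\ge C\log^2n$.

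For (2), repeatedly delete vertices of degree less than $\sqrt n/10$, and let $H$ be what remains. It is nonempty, since $e(G)\ge z(n,C_4)>n^{3/2}/10$. Each ball of radius two in $H$ has at least $n/200$ vertices. So $H$ is covered by $O(1)$ balls of radius $O(1)$, its components have bounded diameter, and it is bipartite if $C$ is large. If $t$ vertices were deleted, then \eqref{eq:reiman} gives
\[(n/2)^{3/2}-An\le e(G)\le t\sqrt n/10+((n-t)/2)^{3/2}+n.\]
Since $(n/2)^{3/2}-((n-t)/2)^{3/2}\ge\frac t2(n/2)^{1/2}\ge0.35\,t\sqrt n$, we get $t\le4(A+1)\sqrt n$.

Start with $O(1)$ balls of radius $O(1)$ that cover all vertices within distance four of $H$. After $O(\log A)$ steps, at most $\sqrt n/20$ vertices are uncovered. We have $O(\log A)$ balls of radius $O(\log A)$. Merge them, and let $S$ be the set of vertices still uncovered. Suppose that $k\ge C\log^2A$. Colour the distance layers of each ball alternately $X$ and $Y$, giving colour $Y$ to the layer whose distance from the centre equals the radius. Give colour $X$ to all of $S$. The only monochromatic edges are those inside $S$, so it suffices to show that $e(S)=0$.

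Choose a vertex $v$ of $H$ with colour $X$. Its distance from $S$ is at least five and its degree is at least $2|S|$. Choose distinct neighbours $y_w,y'_w$ of $v$, one pair for each $w\in S$. Form $G'$ from $G$ as follows. Delete all edges inside $S$. Then, for each $w\in S$, delete the edge $vy_w$, join $y_w$ to all vertices of $N_G(w)\cap S$, and join $y'_w$ to $w$. The graph $G'$ is bipartite, and
\[e(G')=e(G)-e(S)-|S|+2e(S)+|S|=e(G)+e(S).\]

We check that $G'$ is $C_4$-free. Every new edge meets $S$, so it is enough to count the common neighbours of a vertex $w\in S$ and another vertex $x$ of colour $X$.
\begin{itemize}
\item If $x\in S$, their number is the same as in $G$, because a common neighbour $w'\in S$ is replaced by $y_{w'}$.
\item If $x=v$, the only common neighbour is $y'_w$.
\item Otherwise $x$ has at most one neighbour in $N_G(v)$ and at most one in $N_G(w)$. It cannot have both, since $v$ and $w$ are at distance at least five in $G$.
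\end{itemize}
So $G'$ is $C_4$-free and bipartite. As $G$ is extremal, $e(S)=0$.\qed

\medskip
Rewiring the neighbourhood of a single vertex in this way is similar in spirit to the local modifications of Ma and Yang \cite{MY} for graphs of girth five.

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item The family $\D$ was built for the purpose. For $\F=\{C_4\}$ we have settled the question of \cite{AKSV} only when $k=5$. We do not know whether $\ex(n,\{C_4,C_k\})=z(n,C_4)$ for fixed odd $k\ge7$ and all large $n$. Proposition~\ref{prop:plateau} is false with $C_4$ in place of $\D$. Indeed, let $\binom{b+1}2\le q+1$ and split one point of a plane into $b+1$ points. Give each pair of them a common line, and give each other line through the old point to one of them. This gains $\binom{b+1}2$ edges and creates no $C_4$.

\item The gap in Theorem~\ref{thm:main} is of lower order and comes from short odd cycles, so the theorem does not contradict Conjecture~\ref{conj:ES}. It would be interesting to know whether Theorem~\ref{thm:exact}(1) holds with a constant $k$ for smooth families of $2$-connected graphs.

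\item By Zhang's theorem \cite{Zhang}, infinitely many pairs of consecutive primes $p<p'$ have bounded difference. For such a pair, the hypothesis of Theorem~\ref{thm:exact}(2) holds with an absolute constant $A$ for every $n$ between $2(p^2+p+1)$ and $2(p'^2+p'+1)$. So there is one fixed $k$ for which all extremal $\{C_4\}\cup\C_k$-free graphs are bipartite throughout infinitely many such intervals.
\end{enumerate}

\end{document}
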